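# Generic spiralling of conformal geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal geodesics were conjectured never to spiral into a point, until Kamiński constructed a counterexample and asked whether spiralling is generic. We prove that on every closed manifold of dimension at least four with non-zero Euler characteristic, an open dense set of Riemannian metrics has a spiralling conformal geodesic. In dimension three we locate all spiral points of a generic metric in terms of its Cotton–York tensor. Timelike conformal geodesics never spiral. The main tool is a normal form for conformal geodesics of large curvature. It also shows that maximal polynomial superintegrability forces conformal flatness, and that the normality hypothesis in the first-integral theorem of Gover, Snell and Taghavi-Chabert cannot be removed.

## 1. Introduction

Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\ge3$ with Schouten tensor $P$. A *conformal geodesic*, or conformal circle, is a curve whose unit tangent $u$ and acceleration $a=\nabla_uu$ satisfy
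$$\nabla_ua=-\big(|a|^2+P(u,u)\big)u+Pu.\tag{1}$$
As unparametrised curves these depend only on the conformal class [BE]. In Euclidean space they are the lines and circles. A conformal geodesic $\gamma:[0,\infty)\to M$, parametrised by arc length, *spirals at* $p$ if $\gamma(s)\to p$ as $s\to\infty$. We then call $p$ a *spiral point*.

### Previous work

Friedrich and Schmidt [FS] used conformal geodesics to construct coordinates in general relativity, and Friedrich and Tod asked whether these curves can spiral. Tod [T] conjectured that they cannot. He verified this for Einstein metrics and for some homogeneous metrics, where first integrals bound the acceleration.

Gover, Snell and Taghavi-Chabert [GST] developed a general theory of such first integrals, built from normal solutions of first BGG equations. They raised the question of how far normality is needed. Dunajski and Tod [DT] found further integrable cases.

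A proof of the no-spiralling conjecture was published in [CDT]. It was withdrawn in an erratum after Kamiński [Ka] constructed a counterexample in dimension three. His metric is built around a prescribed spiral in a totally geodesic plane. He reports an observation of Tod and Dunajski that similar constructions give real-analytic examples in every dimension. To my knowledge these are the only previously known spirals. Kamiński ends with three questions:

1. Are spiralling conformal geodesics generic?
2. Is there an effective criterion, such as the non-vanishing of a conformal invariant, that excludes spirals at a given point?
3. What happens in Lorentzian signature?

### Results

**Theorem A.** *Let $M$ be a closed manifold of dimension $n\geq4$ with $\chi(M)\ne0$. There is a $C^4$-open and $C^\infty$-dense set of metrics on $M$, each of which has a spiralling conformal geodesic. In fact each has at least $n|\chi(M)|/2$ spirals with distinct limiting osculating planes. Along each of these spirals $|a(s)|\sim cs^{1/3}$ for some $c>0$.*

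For example, the metrics on $S^4$ that satisfy the no-spiralling conjecture are nowhere dense. Without any topological assumption, spirals are still stable.

**Theorem B.** *Let $n\geq 3$ and let $U\subset M$ be open and non-empty. Any metric can be changed inside $U$, by an arbitrarily $C^2$-small amount, so that it and all $C^5$-nearby metrics have a spiral point in $U$. If the metric is conformally flat or locally symmetric on $U$, the change can be arbitrarily $C^\infty$-small.*

In dimension three let $C$ be the Cotton–York endomorphism. Its determinant is a conformal invariant of weight $-9$, whose sign depends on a local orientation.

**Theorem C.** *Let $n=3$.*

1. *For every metric, a spiral point $p$ satisfies $\det C(p)=0$. If $C_p\ne0$, then moreover $d(\det C)_p$ vanishes on $(\ker C_p)^\perp$.*
2. *For a residual set of metrics, $C$ is nowhere zero and $S=\{\det C=0\}$ is a smooth surface. The spiral points are then exactly the points of $S$ at which $\ker C$ is normal to $S$. If $M$ is closed, this holds for a $C^5$-open and $C^\infty$-dense set of metrics.*
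3. *If $M$ is closed, non-orientable and admits a hyperbolic metric, then a $C^5$-open and $C^\infty$-dense set of metrics has a spiral point. On $S^3$ there is a non-empty open set of metrics with no spiral point.*

**Theorem D.** *In a Lorentzian manifold, a timelike conformal geodesic that converges to a point reaches it in finite proper time and extends smoothly through it.*

The phase space of triples $(x,u,a)$ has dimension $3n-2$, so there are at most $3n-3$ independent first integrals. Call a first integral *polynomial* if it is a polynomial in $a$ with coefficients smooth in $(x,u)$. All the integrals of [GST] are polynomial. On a conformally flat manifold they locally supply $3n-3$ independent integrals.

**Theorem E.** *Let $g$ be Riemannian.*

1. *If there are $3n-3$ polynomial first integrals whose differentials are independent on a dense set, then $g$ is locally conformally flat.*
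2. *Every homogeneous Riemannian manifold with non-zero Weyl tensor carries a conformal Killing 2-tensor for which the expression of [GST, §6.5.3] is not conserved. No correction of lower degree in $a$ makes it conserved. Thus normality cannot be dropped from [GST, Theorem 6.1].*

I do not decide genericity when $n\ge4$ and $\chi(M)=0$, and I obtain an exclusion criterion only for $n=3$.

### Method

A conformal geodesic of large curvature is nearly a small circle, whose centre, plane and radius drift slowly. We compute this drift and obtain a vector field $Z$ on the bundle of oriented 2-planes. Topology forces $Z$ to vanish somewhere, and a non-degenerate zero produces a spiral.

The averaging technique comes from guiding-centre theory [Kr]. Zeros of averaged fields are classically used to find periodic orbits [M]. The picture of a slowly shrinking circle also underlies [Ka]. To pass from formal to actual trajectories we use a theorem of Le Gal and Sanz Sánchez [LS], stated in Section 3.

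## 2. The normal form at large curvature

### Notation

Put $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$. The Weyl tensor $W$ is defined by
$$R(v,w)y=W(v,w)y+P(w,y)v-P(v,y)w+\langle w,y\rangle Pv-\langle v,y\rangle Pw.\tag{2}$$
The Cotton tensor is $Y(v,w)=(\nabla_vP)w-(\nabla_wP)v$. For $n=3$ we have $W=0$ and $Y(v,w)=C(v\times w)$, where $C$ is symmetric, trace-free and divergence-free.

Subscripts denote evaluation on an orthonormal frame, after any differentiation. For example, $R_{12}=R(e_1,e_2)$, $R_{abcd}=\langle R(e_a,e_b)e_c,e_d\rangle$ and $Y_{12c}=\langle Y_{12},e_c\rangle$.

Let $\mathcal F$ be the bundle of orthonormal pairs $(x,e_1,e_2)$. Let $E$ be the generator of the circle action $\dot e_1=e_2$, $\dot e_2=-e_1$. The quotient $G=\mathcal F/S^1$ is the bundle of oriented planes $z=(x,\Pi)$, where $\Pi=e_1\wedge e_2$. It has dimension $3n-4$.

Superscripts $\parallel$ and $\perp$ denote projection to $\Pi$ and $\Pi^\perp$. The Levi-Civita connection splits $TG$ into horizontal and vertical parts. Horizontal vectors are identified with vectors on $M$. Vertical vectors are bivectors $\alpha\wedge e_2+e_1\wedge\beta$ with $\alpha,\beta\in\Pi^\perp$.

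Where $a\neq0$, put $r=1/|a|$, $e_1=u$ and $e_2=ra$, and define a time $t$ by $ds=r\,dt$. Equation (1) becomes
$$\dot x=re_1,\qquad \nabla_te_1=e_2,\qquad \nabla_te_2=-e_1+r^2(Pe_1)^\perp,\qquad \dot r=-r^3P_{12}.\tag{3}$$
This defines a smooth vector field $X$ on $\mathcal F\times\mathbb R$, equal to $E$ at $r=0$. We write $O(r^k)$ for $r^k$ times a smooth object. *Flat* means vanishing to infinite order along $r=0$.

### The drift field

Let $Z$ be the vector field on $G$ with horizontal part
$$D=\frac18\Big(\sum_{i=1,2}(\nabla_iW)_{12}e_i-2Y_{12}^\parallel+3Y_{12}^\perp\Big)\tag{4}$$
and with vertical part $V$ defined as follows.

For $n\geq4$, set
$$V=-\tfrac12\big((W_{12}e_1)^\perp\wedge e_2+e_1\wedge(W_{12}e_2)^\perp\big).\tag{5}$$
The function $K(\Pi)=W_{1221}$ has fibre differential $2\langle W_{12}e_2,\alpha\rangle-2\langle W_{12}e_1,\beta\rangle$. So $V$ is the fibre gradient of $K/4$, rotated by $(\alpha,\beta)\mapsto(\beta,-\alpha)$. In particular $V$ vanishes on a whole fibre $G_p$ only if $K$ is constant there, that is, only if $W_p=0$.

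For $n=3$, represent $\Pi$ by its normal $\nu=e_1\times e_2$. Then $V$ is defined as the following variation of $\nu$:
$$V=\frac18\sum_{i=1,2}(\nabla_iC)(\nu,\nu)\,e_i.\tag{6}$$

Put $\mu=2$ if $n\ge4$, and $\mu=4$ if $n=3$.

**Proposition 1.** *Over any relatively compact open subset of $M$ there is a smooth change of variables near $r=0$ with the following properties. It is the identity on $r=0$ and multiplies $r$ by $1+O(r^2)$. In the new variables $X=\bar X+\text{flat}$, where $\bar X=E+O(r^2)$ is $S^1$-invariant and induces on $G\times\mathbb R$ the system*
$$\dot z^{\rm hor}=r^4\big(D+O(r)\big),\qquad \dot z^{\rm ver}=r^\mu\big(V+O(r)\big),\qquad \dot r=r^5\big(\lambda+O(r)\big).\tag{7}$$
*Here*
$$\lambda=\tfrac18(\nabla_1Y_{121}+\nabla_2Y_{122})+Q,\tag{8}$$
*where $Q$ is a universal quadratic expression in the components of $R_x$. For $n=3$ we have $\lambda=-\frac18(\nabla_\nu C)(\nu,\nu)$.*

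*Proof.* Throughout, $Q$ stands for any universal expression quadratic in $R_x$.

**Step 1: move to the centre.** Along a solution of (3), put $\Gamma(t,\rho)=\exp_{x(t)}(\rho e_2(t))$ and extend $e_1,e_2$ by parallel transport in $\rho$. Our new variables are the centre $c=\Gamma(t,r)$, the frame transported to $c$, and $r$.

We identify tangent spaces along the geodesic $\rho\mapsto\Gamma(t,\rho)$ by parallel transport. For a tensor $T$, write $T^{[\ell]}$ for its value at $\rho=r-\ell$. In terms of values at $c$,
$$T^{[\ell]}=T-\ell\,\nabla_2T+\tfrac12\ell^2\,\nabla^2_{22}T+O(\ell^3).$$

The Jacobi field $J=\partial_t\Gamma$ has initial values given by (3), so
$$J(\rho)=(r-\rho)e_1+\rho r^2(P^{[r]}e_1)^\perp-\int_0^\rho(\rho-\rho')\,R(J,e_2)e_2\,d\rho'.$$
For $|\rho|\le|r|$ this gives $J=(r-\rho)e_1+O(r^3)$, and the cubic term is linear in $R_c$. We also have $\dot c=J(r)+\dot re_2$ and $\nabla_\rho\nabla_te_i=R(e_2,J)e_i$. Hence, in the new variables,
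$$\begin{aligned}
\dot c&=r^3(P^{[r]}e_1)^\perp-r^3P^{[r]}_{12}e_2-\int_0^r\ell^2R^{[\ell]}_{12}e_2\,d\ell+O(r^5),\\
\nabla_te_1&=e_2-\int_0^r\ell R^{[\ell]}_{12}e_1\,d\ell+r^4Q+O(r^5),\\
\nabla_te_2&=-e_1+r^2(P^{[r]}e_1)^\perp-\int_0^r\ell R^{[\ell]}_{12}e_2\,d\ell+r^4Q+O(r^5),\\
\dot r&=-r^3P^{[r]}_{12}.
\end{aligned}\tag{9}$$
From now on we write $x$ for $c$.

**Step 2: average.** Let $\mathfrak X$ be the Lie algebra of fields $A+fr\partial_r$, where $A$ is a vector field and $f$ a function on $\mathcal F$. By (9), the Taylor series of $X$ is $E+\sum_{k\ge2}r^kX_k$ with $X_k\in\mathfrak X$.

For $A\in\mathfrak X$ let $\langle A\rangle$ be its $S^1$-mean. There is a unique $B\in\mathfrak X$ of mean zero with $[E,B]=A-\langle A\rangle$. Pulling back by the time-one map of $r^kB$ acts on Taylor series by $\exp(\operatorname{ad}r^kB)$. If $A$ is the coefficient of $r^k$, this replaces $A$ by $\langle A\rangle$ and leaves the lower coefficients unchanged.

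Do this for $k=2,3,\dots$ in turn. The jets of the composed maps stabilise along $r=0$, and Borel's lemma gives a smooth change of variables with the limiting jet. The transformed field differs from its mean $\bar X$ by a flat field.

The first coefficients of $\bar X$ are $\bar X_2=\langle X_2\rangle$, $\bar X_3=\langle X_3\rangle$ and
$$r^4\bar X_4=r^4\langle X_4\rangle+\tfrac12\big\langle[r^2B_2,\;r^2(X_2+\langle X_2\rangle)]\big\rangle,$$
where $B_2$ is the generator used for $k=2$. Both $X_2$ and $B_2$ are tangent to the fibres over $M$ and linear in $R_x$. The bracket therefore contributes nothing to $\dot x$, and only terms $Q$ to the other equations.

**Step 3: compute the means.** Rotate $(e_1,e_2)$ through an angle $\theta$ and use
$$\langle\cos^2\theta\rangle=\tfrac12,\qquad\langle\cos^4\theta\rangle=\tfrac38,\qquad\langle\cos^2\theta\sin^2\theta\rangle=\tfrac18.$$

*Order two.* The mean of $P_{12}$ is zero. The coefficient of $r^2$ in $\nabla_t\Pi$ is
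$$e_1\wedge(Pe_1)^\perp-\tfrac12\big((R_{12}e_1)^\perp\wedge e_2+e_1\wedge(R_{12}e_2)^\perp\big).$$
The first term has mean $\frac12\sum_ie_i\wedge(Pe_i)^\perp$, and the rest is invariant. By (2),
$$(R_{12}e_1)^\perp=(W_{12}e_1-Pe_2)^\perp,\qquad (R_{12}e_2)^\perp=(W_{12}e_2+Pe_1)^\perp.\tag{10}$$
The Schouten terms cancel. What remains is (5), which is zero when $n=3$.

*Order three.* The coefficients of $r^3$ in $\dot x$, $\nabla_t\Pi$ and $\dot r/r$ are odd under $(e_1,e_2)\mapsto(-e_1,-e_2)$. Their means vanish.

*Order four.* The coefficient of $r^4$ in $\dot x$ is
$$-((\nabla_2P)e_1)^\perp+(\nabla_2P_{12})e_2+\tfrac14(\nabla_2R)_{12}e_2.$$
Its mean $D$ satisfies
$$\begin{aligned}
D^\perp&=\tfrac12Y_{12}^\perp+\tfrac18\sum_i\big((\nabla_iR)_{12}e_i\big)^\perp,\\
\langle D,e_1\rangle&=\tfrac18\nabla_2R_{1221}-\tfrac14\nabla_1P_{12}+\tfrac18\nabla_2(P_{11}-P_{22}).
\end{aligned}\tag{11}$$
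The $e_2$-component follows by a quarter turn. Substituting (10) and $R_{1221}=W_{1221}+P_{11}+P_{22}$ gives (4).

The coefficient of $r^5$ in $\dot r$ is $-\frac12\nabla^2_{22}P_{12}$. Covariant derivatives of $P$ commute modulo $Q$, so modulo $Q$ its mean is
$$\tfrac18\big((\nabla_{11}^2-\nabla_{22}^2)P_{12}+\nabla_{12}^2(P_{22}-P_{11})\big).\tag{12}$$
This gives (8), and completes the proof for $n\geq4$.

**Step 4: dimension three.** Let $T_{ijk}$ be $(\nabla^2_{ij}P)(e_k,\nu)$, symmetrised in $i,j$. We have $\nabla_t\nu=-\sum_i\langle\nabla_te_i,\nu\rangle e_i$. By (9) and (10), its $r^4$-coefficient modulo $Q$ is
$$-\tfrac18T_{222}\,e_1-\tfrac38T_{221}\,e_2.$$
The $e_1$-component of the mean is
$$-\tfrac1{64}(T_{112}+2T_{121}+3T_{222})-\tfrac3{64}(2T_{121}-3T_{112}-T_{222})=\tfrac18(T_{112}-T_{121}).$$
Modulo $Q$ this equals $\frac18(\nabla_1C)(\nu,\nu)$. Since $C$ is divergence-free, (8) gives $\lambda=-\frac18(\nabla_\nu C)(\nu,\nu)+Q$.

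It remains to show that the terms $Q$ in these two formulas vanish. In dimension three, every algebraic curvature tensor occurs at a point of a conformally flat metric: take $e^{2\phi}\delta$ with $\phi$ quadratic. So it suffices to treat such metrics. For them $C=0$, and only the terms $Q$ remain.

Their conformal geodesics of large curvature are small Euclidean circles. These are closed orbits of $X$, with period $2\pi+O(r)$. Integrate the equations for $z$ and $\log r$ over one period, divide by $r^4$, and let $r\to0$. This shows that the terms $Q$ vanish. ∎

*Remark.* For $n=3$, put $\eta=\nu/r$. The leading terms of (7) are Hamilton's equations on $T^*M$ for $H=-C(\eta,\eta)/(8|\eta|^5)$. We do not use this fact.

## 3. From zeros of the drift field to spirals

Let $z_0=(p,\Pi_0)$ be a zero of $Z$, and let $L$ be the linearisation of $Z$ there. Let $N$ be the horizontal projection of $T_{z_0}G$ if $n\ge4$, and the identity if $n=3$.

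**Definition.** The zero $z_0$ is *non-degenerate* if:

- $\lambda_0:=\lambda(z_0)\ne0$;
- $\det(L-k\lambda_0N)\ne0$ for every integer $k\ge0$;
- when $n\ge4$, the Hessian of $K|_{G_p}$ at $\Pi_0$ is non-singular.

These conditions are open. Indeed, the first and third ensure that $w\mapsto\det(L-w\lambda_0N)$ has the maximal degree $\operatorname{rank}N$. Its roots therefore vary continuously, and the second condition says that they avoid a closed set.

**Proposition 2.** *If $(p,\Pi_0)$ is a non-degenerate zero of $Z$, then some conformal geodesic spirals at $p$. Its unoriented osculating planes tend to $\Pi_0$, and $|a(s)|\sim(3|\lambda_0|s)^{1/3}$.*

We use the following result [LS, Theorems 1 and 2]. Suppose a formal curve is invariant under a $C^\infty$ vector field, and the Taylor series of the field does not vanish identically on it. Then each half-branch of the formal curve has a trajectory asymptotic to it. Applied to the field $r^5\partial_r+F\partial_y$, this says:

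> **(LS)** Let $F$ be smooth near $0\in\mathbb R\times\mathbb R^q$. If $r^5\,dy/dr=F(r,y)$ has a formal power series solution without constant term, then it has a solution on some interval $(0,r_0)$ with $y(r)\to0$ as $r\to0$.

*Proof of Proposition 2.* Take coordinates on $G$ centred at $z_0$. Since $\lambda_0\neq0$, we can use $r>0$ as the independent variable near $z_0$.

Let $N(z,r)$ act as $1$ on horizontal vectors and as $r^{4-\mu}$ on vertical vectors. Then $N(0,0)=N$, and (7) becomes
$$\big(\lambda(z)+O(r)\big)\,N(z,r)\;r\frac{dz}{dr}=Z(z)+O(r).$$
Substitute $\hat z=\sum_{k\ge1}z_kr^k$. The constant terms agree because $Z(z_0)=0$. The equation at order $r^k$ has the form
$$(k\lambda_0N-L)z_k=\text{a polynomial in }z_1,\dots,z_{k-1}.$$
By non-degeneracy, a formal solution $\hat z$ exists.

Now restore the flat terms. Let $\theta$ be an angular coordinate on the fibres of $\mathcal F\to G$. The full equations are
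$$r^5\frac{dz}{dr}=f(z,r)+\varepsilon_1(z,\theta,r),\qquad r^5\frac{d\theta}{dr}=b(z,r)+\varepsilon_2(z,\theta,r).$$
Here $f$ and $b$ are smooth, the $\varepsilon_i$ are flat and periodic in $\theta$, and $r^5\hat z'=f(\hat z,r)$ as formal series.

Write $b(\hat z(r),r)=\sum b_kr^k$. Let $\Theta(r)$ be a primitive of $\sum_{k\le4}b_kr^{k-5}$ on $r>0$, and put $\theta=\Theta(r)+\varphi$. Every derivative of $\Theta$ grows at most polynomially in $1/r$. Hence the functions
$$\tilde\varepsilon_i(z,\varphi,r)=\varepsilon_i(z,\Theta(r)+\varphi,r),$$
extended by zero to $r\le0$, are smooth and flat. We obtain the smooth system
$$r^5z'=f(z,r)+\tilde\varepsilon_1,\qquad r^5\varphi'=b(z,r)-\sum_{k\le4}b_kr^k+\tilde\varepsilon_2.$$
Along $\hat z$, the Taylor series of the last right-hand side is divisible by $r^5$. So this system has a formal solution $(\hat z,\hat\varphi)$ without constant term.

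By (LS), there is an orbit of $X$ along which $r\downarrow0$ and $z\to z_0$. The change of variables is the identity on $r=0$, so the same holds in the original variables. The orbit is therefore a conformal geodesic converging to $p$, with osculating planes converging to $\Pi_0$.

Finally $ds/dt=r(1+o(1))$, so $d(r^{-3})/ds\to-3\lambda_0$. Thus $|s|\to\infty$ and $|a|^3\sim3|\lambda_0||s|$. Equation (1) is invariant under $s\mapsto-s$, so we may assume $s\to+\infty$. ∎

## 4. Non-degeneracy is generic

Put $m=4$ if $n\geq4$, and $m=5$ if $n=3$. Being a non-degenerate zero depends only on the plane and the $m$-jet of the metric. Consider jets
$$g=\delta+g_1+\dots+g_m$$
at $0\in\mathbb R^n$, where $g_j$ is homogeneous of degree $j$. Let $\mathcal Z$ be the set of such jets for which the coordinate plane $e_1\wedge e_2$ at the origin is a zero of $Z$.

**Lemma 3.** *The set $\mathcal Z$ has codimension $3n-4$ and is polynomially isomorphic to an affine space. The jets in $\mathcal Z$ for which the zero is degenerate form a countable union of proper algebraic subsets of $\mathcal Z$.*

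*Proof.* At the origin, $\nabla^jR$ equals its linearisation in $g_{j+2}$ plus a polynomial in $g_1,\dots,g_{j+1}$. For a perturbation $h$ of $\delta$, the linearisations are computed from
$$\begin{aligned}
2R_{abcd}&=\partial_a\partial_ch_{bd}-\partial_a\partial_dh_{bc}-\partial_b\partial_ch_{ad}+\partial_b\partial_dh_{ac},\\
2\,\mathrm{Ric}_{ab}&=\partial_a(\operatorname{div}h)_b+\partial_b(\operatorname{div}h)_a-\Delta h_{ab}-\partial_a\partial_b\operatorname{tr}h.
\end{aligned}$$

Let $\mathcal D$ and $\mathcal V$ be the linearisations in $h$ of $D$ and $V$, for the fixed coordinate plane. They are constant-coefficient operators of orders $3$ and $\mu$. The equations of $\mathcal Z$ have the form
$$\mathcal Dg_3=\text{polynomial in }g_1,g_2,\qquad \mathcal Vg_\mu=\text{polynomial in }g_1,\dots,g_{\mu-1}.$$
We will show that $g_3\mapsto\mathcal Dg_3$ and $g_\mu\mapsto\mathcal Vg_\mu$ are onto. Solving the equations in order of degree then exhibits $\mathcal Z$ as a polynomial graph of codimension $n+2(n-2)$.

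Non-degeneracy is the non-vanishing of countably many polynomials on $\mathcal Z$. So it will remain to show that none of them is identically zero.

**The case $n\ge4$.** Every algebraic Weyl tensor arises from some $g_2$. The map $W\mapsto dK_\Pi\in\Pi\otimes\Pi^\perp$ is $O(2)\times O(n-2)$-equivariant, and its target is irreducible. It is non-zero, since otherwise $K$ would be constant for every Weyl tensor. Hence $\mathcal V$ is onto.

Let $\alpha\mapsto\alpha^+$ be the cyclic permutation of $\{3,\dots,n\}$. It has no fixed point. Let $h$ be the quartic tensor whose only non-zero components are
$$h_{33}=x_1^4+x_2^4,\qquad h_{2\alpha}=h_{\alpha2}=x_1x_{\alpha^+}^3\quad(\alpha\geq 3).$$
Then $\operatorname{div}h=0$, and the linearised curvatures satisfy
$$R_{12cd}=0,\quad P_{12}=P_{1\alpha}=0,\quad P_{11}-P_{22}=-\frac{6(x_1^2-x_2^2)}{n-2},\quad P_{2\alpha}=-\frac{3x_1x_{\alpha^+}}{n-2}.$$
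By (12), the linearisation of $\lambda$ vanishes on $h$. By (11),
$$\mathcal Dh=\frac{3}{2(n-2)}\,(x_2,\,-x_1,\,-x_{3^+},\dots,-x_{n^+})=:Ax.$$
The matrix $A$ is invertible. Since $\mathcal D(\partial_jh)=Ae_j$, the map $\mathcal D$ is onto.

Let $h'$ have only the components $h'_{12}=h'_{21}=x_1^2x_3^2$. Then $P_{12}=-x_1^2/(n-2)$, and nothing depends on $x_2$. By (12), the linearisation of $\lambda$ on $h'$ is $-1/(4(n-2))\neq0$.

Now take $g_1=g_3=0$. Choose $g_2$ so that $R(0)$ is diagonal on the bivectors $e_a\wedge e_b$, with sectional curvatures
$$K_{12}=1,\qquad K_{1\alpha}=K_{2\alpha}=-\frac1{n-2},\qquad K_{\alpha\beta}=\frac2{(n-2)(n-3)}.$$
This is a Weyl tensor. The plane $e_1\wedge e_2$ is critical for $K$, with Hessian $2(K_{1\alpha}-K_{12})$ times the identity, which is non-singular. Also $\nabla R(0)=0$, so $D=0$. Thus the jet lies in $\mathcal Z$ for every $g_4$.

For $g_4=sh'$, the number $\lambda_0$ is a non-constant affine function of $s$. For $g_4=sh$, the number $\lambda_0$ is independent of $s$. In that case $L$ is block diagonal, because $\nabla R(0)=0$. Its vertical block is fixed and invertible, and its horizontal block is $A_0+sA$ for some fixed $A_0$. So for each $k$, $\det(L-k\lambda_0N)\ne0$ when $s$ is large. None of the polynomials vanishes identically.

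**The case $n=3$.** Let $h$ have only the components $h_{12}=h_{21}=\psi$. With subscripts on $\psi$ denoting partial derivatives, the linearised curvatures are
$$\mathrm{Ric}_{11}=\mathrm{Ric}_{22}=\psi_{12},\quad \mathrm{Ric}_{33}=0,\quad \mathrm{Ric}_{12}=-\tfrac12\psi_{33},\quad \mathrm{Ric}_{13}=\tfrac12\psi_{23},\quad \mathrm{Ric}_{23}=\tfrac12\psi_{13}.$$
Hence $C_{33}=\frac12(\psi_{113}-\psi_{223})$. The choices $\psi=x_1^3x_3$ and $\psi=x_2^3x_3$ show that $\mathcal V$ is onto.

Next consider, near the origin, the metric
$$g=dx_1^2+dx_2^2+dx_3^2+2x_3^2(x_1^2-2x_2^2)\,dx_1dx_2.\tag{13}$$
The same formulas give
$$C=\begin{pmatrix}-4x_3&0&-2x_1\\0&-2x_3&-4x_2\\-2x_1&-4x_2&6x_3\end{pmatrix}+O(|x|^3).$$
Use coordinates $(x_1,x_2,x_3,\nu_1,\nu_2)$ near $x=0$, $\nu=e_3$. By (4) and (6), this point is a zero of $Z$, with
$$8L=\operatorname{diag}(4,8,18,-10,-14),\qquad 8\lambda_0=-6.$$
The horizontal block is invertible, so $\mathcal D$ is onto, by differentiating $h$ as before. The eigenvalues of $L/\lambda_0$ are $-\frac23,-\frac43,-3,\frac53,\frac73$. None is a non-negative integer, so this zero is non-degenerate. ∎

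By Proposition 2, the polynomial metric (13) has a spiral at the origin with $|a|\sim(9s/4)^{1/3}$.

**Proposition 4.** *For a residual set of smooth metrics, every zero of $Z$ is non-degenerate. If $M$ is closed, the set of metrics with this property is $C^m$-open and $C^\infty$-dense.*

*Proof.* Let $\mathcal J$ be the space of $m$-jets of metrics at $0\in\mathbb R^n$. Let $\mathrm{Gr}$ be the Grassmannian of oriented 2-planes, of dimension $2n-4$. The degenerate zeros form a $GL(n)$-invariant subset of $\mathcal J\times\mathrm{Gr}$, and $GL(n)$ acts transitively on the pairs $(g(0),\Pi)$.

By Lemma 3, this subset is a countable union of semialgebraic sets of codimension at least $3n-3$. Its projection to $\mathcal J$ is therefore a countable union of submanifolds of codimension at least
$$(3n-3)-(2n-4)=n+1.$$
Apply Thom's jet transversality theorem in countably many charts. The metrics whose jets avoid this projection at every point form a residual set.

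If $M$ is closed, then $G$ is compact. When $g^{(j)}\to g$ in $C^m$, any sequence of zeros for $g^{(j)}$ subconverges to a zero for $g$. Since non-degeneracy is an open condition, openness follows. ∎

**Proof of Theorem A.** Take $g$ in the open dense set of Proposition 4. Since $\chi(M)\neq0$, the dimension $n$ is even. Then $\chi(\mathrm{Gr})=n$, so
$$\chi(G)=n\,\chi(M)\ne0.$$
Every zero of $Z$ has $\det L\ne0$, and so has index $\pm1$. By the Poincaré–Hopf theorem there are at least $n|\chi(M)|$ zeros. They give at least $n|\chi(M)|/2$ distinct unoriented planes. Apply Proposition 2 to each. ∎

**Proof of Theorem B.** Choose $p\in U$ and a plane $\Pi\in G_p$. If $n\geq4$, take $\Pi$ to be a critical point of $K|_{G_p}$, so that $V=0$ there.

By the surjectivity proved in Lemma 3, we can make $(p,\Pi)$ a zero of $Z$ by changing Taylor coefficients of degree at least three. Cutting off this change at distance $\epsilon$ from $p$ makes its $C^2$-norm $O(\epsilon)$. If $g$ is conformally flat or locally symmetric on $U$, then $(p,\Pi)$ is already a zero and this step is unnecessary.

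By Lemma 3 and Baire's theorem, a further $C^\infty$-small change inside $U$ makes the zero non-degenerate. Since $\det L\neq0$, the zero persists under $C^m$-small perturbations of the metric, and it stays non-degenerate. Proposition 2 gives the spirals. ∎

## 5. Dimension three: proof of Theorem C

By (4) and (6), $D(p,\nu)=0$ if and only if $C_p\nu=0$. Such a point is a zero of $Z$ exactly when also $(\nabla_vC)(\nu,\nu)=0$ for all $v\perp\nu$.

Suppose that $C_p\neq0$ and $C_p\nu=0$. Being trace-free, $C_p$ has eigenvalues $c,-c,0$ with $c\neq0$. Hence
$$d(\det C)_p(v)=-c^2(\nabla_vC)(\nu,\nu).\tag{14}$$
So, where $C_p\neq0$, the fibre $G_p$ contains a zero of $Z$ exactly when $\det C(p)=0$ and $d(\det C)_p$ vanishes on $(\ker C_p)^\perp$.

**Part 1.** Let $\gamma$ spiral at $p$. We first note that $|a|\to\infty$. Otherwise $(\gamma,u,a)(s_j)$ converges for some sequence $s_j\to\infty$. The curves $\gamma(s_j+\cdot)$ then converge on a short interval to a unit-speed solution of (1). But their limit is the constant $p$, a contradiction.

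Thus the tail of $\gamma$ lies in the domain of the normal form, and $r\to0$. Introduce the slow time $d\tau=r^4dt$. By (7),
$$\frac{dz}{d\tau}=Z(z)+O(r),\qquad\frac{d\log r}{d\tau}=O(1).$$
The second equation forces $\tau\to\infty$. By the first equation and the Arzelà–Ascoli theorem, a sequence of translates $z(\tau_j+\cdot)$, with $\tau_j\to\infty$, converges to an integral curve of $Z$ contained in $G_p$.

Along this curve $D=0$, so $C_p\nu=0$ and $\det C(p)=0$. If $C_p\neq0$, its kernel contains only two unit vectors. The integral curve is then constant, so it is a zero of $Z$. Now apply (14).

**Part 2.** The linearised map $g_3\mapsto C(0)$ is non-zero and $SO(3)$-equivariant. It is therefore onto the irreducible five-dimensional space of trace-free symmetric tensors. Since $5>3$, jet transversality shows that $C$ is generically nowhere zero.

Consider the metrics for which $C$ is nowhere zero and all zeros of $Z$ are non-degenerate. By Proposition 4 they form a residual set, which is $C^5$-open and dense when $M$ is closed.

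For such a metric, suppose that $\det C$ and its differential both vanish at some point. Then (14) gives a zero of $Z$ with $\lambda=0$, which is excluded. So $\det C$ is transverse to zero, and $S$ is a smooth surface.

By (14), the zeros of $Z$ lie exactly over the points of $S$ where $\ker C$ is normal to $S$. These points are spiral points by Proposition 2. There are no others by Part 1.

**Part 3.** Let $M$ be closed, non-orientable and hyperbolic, and take any metric from Part 2. Reversing the local orientation changes the sign of $\det C$, so $\det C$ is a section of the orientation line bundle. Its transverse zero set $S$ is Poincaré dual to $w_1(M)\ne0$. Hence
$$[S]\ne0\quad\text{in }H_2(M;\mathbb Z/2).$$
The normal bundle of $S$ is the restriction of the orientation bundle of $M$, so $S$ is orientable.

The manifold $M$ is aspherical, and by Preissmann's theorem every abelian subgroup of $\pi_1M$ is trivial or infinite cyclic. Every map from a torus to $M$ therefore factors, up to homotopy, through a circle, and represents zero in $H_2(M;\mathbb Z/2)$. So some component $S_0$ of $S$ is not a torus, and $\chi(S_0)\ne0$.

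On the double cover of $S_0$ formed by the unit vectors $\nu\in\ker C$, the tangential projection of $\nu$ is a vector field. By Poincaré–Hopf it vanishes somewhere. There $\ker C$ is normal to $S$, and Part 2 gives a spiral point.

Finally, a non-round Berger metric on $S^3$ is homogeneous and not conformally flat. Its isotropy group contains a circle, so $C$ has eigenvalues $c,c,-2c$ with $c\ne0$. Thus $\det C$ is nowhere zero, for this metric and for all $C^3$-nearby metrics. By Part 1 none of them has a spiral point. ∎

## 6. Timelike curves: proof of Theorem D

We use the following result of [GST, Theorem 1.3 and §4.4.3]. Let $\mathbf X,\mathbf Y,\mathbf Z$ be the splitting operators of the standard tractor bundle in the scale $g$. Along a conformal geodesic with $g(u,u)=\pm1$, the 3-tractor
$$\Sigma=\pm\,\mathbf X\wedge\mathbf Y\wedge\mathbf Z(u)+\mathbf X\wedge\mathbf Z(u)\wedge\mathbf Z(a)\tag{15}$$
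is parallel for the tractor connection, which is a smooth linear connection.

Let $\gamma$ be timelike and converge to $p$. Near $p$ there are coordinates in which $x^0$ is monotone along timelike curves and $|dx/dx^0|$ is uniformly bounded along them. So the tail of $\gamma$ has finite coordinate length.

The connection coefficients are bounded near $p$. By Gronwall's inequality, the parallel section $\Sigma$ has a limit at $p$. By (15), both $u$ and $u\wedge a$ have limits. Contracting $u\wedge a$ with $u$ shows that $a$ has a limit too.

Thus $(\gamma,u,a)$ converges to a point of phase space. The vector field generating the flow is smooth and non-zero at that point, since it projects to $u$. The orbit therefore reaches the point in finite proper time and continues through it. ∎

## 7. First integrals: proof of Theorem E

Let $I$ be a polynomial first integral of degree $d$ in $a$. Substituting $u=e_1$ and $a=e_2/r$ turns it into a Laurent polynomial in $r$:
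$$I=r^{-d}\big(f+O(r)\big),\qquad f\in C^\infty(\mathcal F).$$
In the variables of Proposition 1, $I$ still has a pole of finite order, with the same leading coefficient $f$.

**Lemma 5.** *In the variables of Proposition 1, $EI$ is flat. In particular $f$ is a function on $G$. If $n\geq4$, then $Vf=0$.*

*Proof.* The Laurent series $\hat I$ of $I$ satisfies $\bar X\hat I=0$. Since $\bar X$ is $S^1$-invariant, each Fourier component $\hat I_j$ satisfies the same equation.

Suppose that $j\neq0$ and that $\hat I_j$ has a non-zero lowest coefficient $\phi$. The lowest term of $\bar X\hat I_j=0$ gives $0=E\phi=ij\phi$, a contradiction. Hence $E\hat I=0$. For $n\geq4$, the coefficient of $r^{2-d}$ in $\bar X\hat I=0$ is then $Vf$, by (7). ∎

**Part 1.** Let $\Omega=dI_1\wedge\dots\wedge dI_{3n-3}$. Since $\iota_X\Omega=0$ and $X$ is nowhere zero, we can write locally
$$\Omega=\phi\;\iota_X\mathrm{vol}.$$
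Here $\mathrm{vol}$ is a smooth volume form on $\mathcal F\times\mathbb R$, and $\phi$ has at most a pole at $r=0$. By Lemma 5, $\iota_E\Omega=\phi\,\iota_E\iota_X\mathrm{vol}$ is flat.

Suppose that $g$ is not locally conformally flat. If $n\ge4$, then $W\not\equiv0$ and so $V\not\equiv0$. If $n=3$, then $C\not\equiv0$ and so $D\not\equiv0$. By (7), there is a non-empty open set $O\subset\mathcal F$ such that, near $O\times\{0\}$, the bivector $E\wedge X$ is $r^\mu$ times a nowhere-zero bivector.

It follows that $\phi$, and hence $\Omega$, is flat along $O\times\{0\}$. In the original variables the coefficients of $\Omega$ are Laurent polynomials in $r$. They therefore vanish identically on $O\times(0,\infty)$. This contradicts independence on a dense set.

**Part 2.** Let $\sigma$ be a trace-free conformal Killing 2-tensor, and let $\mathbb K$ be its image under the BGG splitting operator. The expression of [GST, §6.5.3] is
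$$I_\sigma=\Sigma^{ABE}\,\Sigma^{CD}{}_E\,\mathbb K_{ABCD}.$$
It is conserved when $\sigma$ is normal, that is, when $\mathbb K$ is parallel.

The tractor $\mathbf X$ is null and orthogonal to the image of $\mathbf Z$. Also $\mathbb K(\mathbf X\wedge\mathbf Z(v),\mathbf X\wedge\mathbf Z(v))$ is a fixed non-zero multiple of $\sigma(v,v)$. By (15), $I_\sigma$ has degree at most two in $a$, and its quadratic part is a non-zero constant times
$$\sigma(a,a)+|a|^2\sigma(u,u)=r^{-2}\operatorname{tr}_\Pi\sigma.$$

For a Killing field $\xi$, take $\sigma=\xi^\flat\otimes\xi^\flat-\frac1n|\xi|^2g$. This is a conformal Killing tensor, and
$$\operatorname{tr}_\Pi\sigma=|\xi^\parallel|^2-\tfrac2n|\xi|^2.$$

Since $W\neq0$, there is a point $(p,\Pi)$ where $V\neq0$. The orthogonal projector onto $\Pi$ has non-zero derivative along $V$ there. So some vector $\xi_p\in T_pM$ satisfies $V(|\xi_p^\parallel|^2)\neq0$. By homogeneity, $\xi_p$ extends to a Killing field $\xi$.

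For this field $V(\operatorname{tr}_\Pi\sigma)\ne0$. By Lemma 5, no first integral of degree two has the same quadratic part as $I_\sigma$. ∎
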